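# Surreal integration without asymptotic expansions and without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Ehrlich extended a class of resurgent functions, together with their integrals, to the surreal numbers without the axiom of choice. We show, still without choice, that their operators extend to any well-ordered family of further smooth functions, in particular to all ordinal definable smooth functions at once. We also construct a multiplicative extension operator for any well-ordered family of real functions. On the continuous members it satisfies the intermediate value theorem, and its integral over every surreal interval is an exact finite quadrature with nonnegative weights. Finally, we show that translation invariance cannot be added without choice.

## 1. Introduction

### Known results

Let $\mathbf{No}$ be the field of surreal numbers. Continuity and derivatives on $\mathbf{No}$ are defined with surreal $\varepsilon$ and $\delta$.

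Following Costin and Ehrlich [CE, §3], an *extension operator* is a linear map that extends real functions to surreal functions, commutes with differentiation, and gives $x^\beta e^{\lambda x}$ and $x^n\log x$ their usual surreal meaning. An *antidifferentiation operator* is a $\mathbf{No}$-linear map $A$ on surreal functions such that:

- $(Ag)'=g$, and $A(G')-G$ is constant for $G$ in its domain;
- $Ag$ is nondecreasing if $g\ge0$;
- $A(x^n)=x^{n+1}/(n+1)$ and $A(\exp)=\exp$.

The main theorem of [CE, §8] constructs, without choice, an extension operator $\mathsf E$ on a space $\mathcal F_{\mathcal R}$, and an antidifferentiation operator $\mathsf A_{\mathbf{No}}$ on the functions $\lambda\,\mathsf Ef$ with $\lambda\in\mathbf{No}$. The space $\mathcal F_{\mathcal R}$ consists of Écalle–Borel sums of certain transseries of height one. Its members are eventually analytic, do not oscillate, and grow at most exponentially.

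In the other direction, a positive extension operator on all entire functions that are $O(x^{-2})$ on $\mathbb R^+$ yields a Banach limit, and so requires some choice [CE, §13]; see also [CEF]. Question 1 of [CE] asks whether well-behaved extension operators exist for broad classes of functions that do not come from transseries.

The other relevant results are these.

- $\mathbf{No}$ is an elementary extension of $\mathbb R_{\mathrm{an},\exp}$ [DE].
- Formal transseries of any height act on the positive infinite surreals and have Taylor expansions there [BM, BaM]. Mantova recently proved monotonicity and the intermediate value property for this action [Ma].
- Fornasiero studied an integral for functions that already have suitable recursive definitions on $\mathbf{No}$ [Fo].
- There is a surreal sine whose periods are $2\pi$ times the omnific integers [EK]. It does not preserve inequalities: $\sin^2\pi x+\sin^2\pi\sqrt2x$ is positive for real $x>0$ but vanishes at $\omega$.
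- With global choice, $\mathbf{No}$ is isomorphic to a class-sized hyperreal field [Eh, Theorem 20], so all real functions extend.

### New results

Theorems A and B are proved in ZF. The operators are definable classes, so the theorems also hold in the theory $\mathrm{NBG}^-$ used in [CE].

Both theorems concern a well-ordered set $\mathcal W$ of functions. In ZF the ordinal definable sets have a definable well-ordering [Je, Ch. 13]. We may therefore take $\mathcal W$ to consist of **all ordinal definable functions** of the relevant kind, and the operators then have parameter-free definitions. This covers every function that can be specified individually. Examples are $\sin(e^x)$, $\operatorname{Re}\zeta(\frac12+ix)$, explicit transexponential functions, and solutions of resonant or chaotic differential equations with definable data.

**Theorem A.** *Let $\mathcal W$ be a well-ordered set of $C^\infty$ functions on half-lines $(c,\infty)$. Let $\mathcal V$ be the smallest vector space of germs at $+\infty$ that contains $\mathcal F_{\mathcal R}$ and $\mathcal W$ and is closed under derivatives and primitives.*

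*Then $\mathsf E$ extends to an extension operator $\widehat{\mathsf E}$ on the smooth functions on half-lines with germ in $\mathcal V$, and $f\ge0$ implies $\widehat{\mathsf E}f\ge0$. Moreover, $\mathsf A_{\mathbf{No}}$ extends to an antidifferentiation operator on the functions $\lambda\,\widehat{\mathsf E}f$.*

For $f$ on $(c,\infty)$, the extension is defined at every surreal exceeding some real $c'>c$. This is where the formulas of [CE] apply.

The second theorem gives a much stronger calculus. Call a set or function *tame* if it is definable with parameters in $\mathbb R_{\mathrm{an},\exp}$. A star denotes its interpretation in $\mathbf{No}$. For $f$ continuous on an open interval $I_f$, let $Pf$ be the primitive vanishing at the simplest dyadic rational in $I_f$.

Let $\mathcal W$ be any well-ordered set of functions $f:I_f\to\mathbb R$ on open intervals. Enlarge it to contain $1$ and to be closed under negatives, under $P$ on continuous members, and under differentiation of $C^1$ members. The enlarged set is well-ordered by listing formal expressions. Let $\mathcal A$ consist of all functions
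$$x\mapsto\phi(x,f_1(x),\dots,f_n(x))\qquad(n\geq0,\ \phi\text{ tame},\ f_i\in\mathcal W)$$
on open intervals contained in $\bigcap_i I_{f_i}$.

**Theorem B.** *There is an explicit recursion on simplicity that assigns to each $g:J\to\mathbb R$ in $\mathcal A$ a function $Eg:J^*\to\mathbf{No}$, with the following properties.*

1. *Let $g_1,\dots,g_n\in\mathcal A$ be defined on an interval $J$, and let $D$ be tame. If $(x,g_1(x),\dots,g_n(x))\in D$ for all $x\in J$, then $(a,Eg_1(a),\dots,Eg_n(a))\in D^*$ for all $a\in J^*$.*
2. *If $g\in\mathcal A$ is nondecreasing, or strictly increasing, on an interval $J$, then so is $Eg$ on $J^*$.*
3. *If $f\in\mathcal W$ is continuous, then $Ef$ is continuous and has the intermediate value property.*
4. *Let $f_1,\dots,f_n\in\mathcal W$ be continuous, and let $a<b$ lie in every $I_{f_i}^*$. There are surreals $c_0,\dots,c_n\in(a,b)$ and $w_0,\dots,w_n\ge0$ with $\sum_j w_j=b-a$ and*
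$$EPf_i(b)-EPf_i(a)=\sum_{j=0}^n w_j\,Ef_i(c_j)\qquad(1\le i\le n).$$
5. *If $f\in\mathcal W$ is $C^1$, then $(Ef)'=E(f')$. For $a<b$ in $I_f^*$ there is $c\in(a,b)$ with $Ef(b)-Ef(a)=(b-a)(Ef)'(c)$.*

By (1), $Eg$ extends $g$, and $E$ preserves sums, products, strict inequalities, $\exp$ and $\log$. It also gives each tame function its usual extension.

For $g=\sum_i\lambda_iEf_i$ with $\lambda_i\in\mathbf{No}$ and continuous $f_i\in\mathcal W$, put
$$\int_a^b g=\sum_i\lambda_i\bigl(EPf_i(b)-EPf_i(a)\bigr).$$
By (4), this equals $\sum_jw_jg(c_j)$. Applying this to the difference of two integrands shows that the integral is well defined and depends only on the values of $g$ on $(a,b)$. It is $\mathbf{No}$-linear and additive over intervals. It is nonnegative as soon as $g\ge0$ on $(a,b)$. By (5), it satisfies the fundamental theorem of calculus.

In [CE], multiplicativity is obtained on a subalgebra, and positivity of the integral is proved for a single extended function that is nonnegative on a half-line.

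Theorems A and B answer Question 1 of [CE] affirmatively. By the negative result of [CE], well-orderability cannot simply be omitted. Theorem B has a second necessary limitation.

**Theorem C.** *In ZF+DC, suppose an operator $E$ on the ordinal definable smooth functions satisfies Theorem B(1), and $E(f(\cdot+q))(a)=Ef(a+q)$ for all rational $q$. Then some set of reals lacks the Baire property. Hence ZF+DC, if consistent, does not prove that such an operator exists.*

The operators in Theorems A and B depend on the well-ordering, and they are constructed separately. I do not claim that $\widehat{\mathsf E}$ is multiplicative on the new functions, or that $E$ agrees with $\mathsf E$ on sums of divergent transseries.

The proofs adapt several classical tools: the Hahn–Banach–Riesz extension argument, Henkin's method of witnesses, the description of o-minimal 1-types by cuts, and the Richter–Tchakaloff quadrature argument. The main point is that compatibility needs to be arranged only along each branch of the surreal tree.

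## 2. Preliminaries

Surreals are sign sequences [Go]. Write $\ell(a)$ for the length of $a$, and $a\le_s b$ if $a$ is an initial segment of $b$. Let $L_a$ and $R_a$ be the sets of proper initial segments of $a$ lying below and above $a$. For sets $L<R$, the simplest surreal between them is $\{L\mid R\}$. We use these standard facts.

- **(S1)** $a\le_s b$ if and only if $L_a<b<R_a$.
- **(S2)** If $a<b$, their longest common initial segment lies in $[a,b]$.
- **(S3)** As their lengths increase, the elements of $L_a$ increase and those of $R_a$ decrease.
- **(S4)** The simplest element of a convex class is an initial segment of every member.

For a set $X\subseteq\mathbf{No}$, let $\langle X\rangle$ be the set of values of starred tame functions at tuples from $X$. By [DMM, DE], $\mathbf{No}$ is an o-minimal elementary extension of $\mathbb R_{\mathrm{an},\exp}$. Thus, for tame $D\subseteq\mathbb R^{n+1}$ and $\bar a\in X^n$, the fibre $D^*_{\bar a}$ is a finite union of points and intervals with endpoints in $\langle X\rangle\cup\{\pm\infty\}$. Quantifier elimination [DMM] makes the relation $\bar a\in D^*$ uniformly definable.

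These results, and (T1)–(T3) below, hold in ZF. Each instance involves finitely many surreals, transseries or power series, which are coded by a set $Y$ of ordinals. The inner model $L[Y]$ satisfies choice, and the operations involved are absolute. For elementarity and o-minimality, apply this to the axioms of [DMM] and to formal derivations from them.

## 3. Proof of Theorem A

### 3.1 The input

Let $\mathbb T$ be the field of logarithmic-exponential transseries, and let $N$ be the class of positive infinite surreals. Substitution $T\circ a$, for $T\in\mathbb T$ and $a\in N$, has the following properties.

- **(T1)** $T\mapsto T\circ a$ is an ordered field embedding over $\mathbb R$ with $x\circ a=a$. It preserves $\exp$ and infinite sums [BM].
- **(T2)** If $T'>0$, then $a\mapsto T\circ a$ is strictly increasing [Ma, Theorem A].
- **(T3)** If $|\varepsilon|<S\circ a$ for all positive $S\in\mathbb T$, then $T\circ(a+\varepsilon)=\sum_k(T^{(k)}\circ a)\,\varepsilon^k/k!$.

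Property (T3) is proved in [BM] for sufficiently small $\varepsilon$. The stated range follows from [BaM], which requires only that $\varepsilon/a$ and $\varepsilon\cdot((\mathfrak m'/\mathfrak m)\circ a)$ be infinitesimal for the monomials $\mathfrak m$ of $T$.

Put $H=\mathcal F_{\mathcal R}$, viewed as a space of germs. We need only the following from [CE, §§7–8]. The space $H$ contains $1$ and is closed under derivatives and primitives. There is an injective linear map $\operatorname{Tr}:H\to\mathbb T$ that fixes $1$, commutes with differentiation, and preserves eventual signs. At $a\in N$,
$$\mathsf Eh(a)=q_a(h):=(\operatorname{Tr}h)\circ a.$$
At finite surreals, $\mathsf Eh$ is given by Taylor series. We use neither resurgence nor any bound on height.

### 3.2 Adding one point

For a germ $f$, write $f\succeq0$ if $f$ is eventually nonnegative. Write $f\succ0$ if, in addition, $f$ is not the zero germ.

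Call a family $(p_t)_{t\in B}$, with $B\subseteq N$, *good* if each $p_t:\mathcal V\to\mathbf{No}$ is an $\mathbb R$-linear extension of $q_t$ and
$$f\succ0\ \Rightarrow\ p_t(f)>0,\qquad\qquad F'\succ0,\ s<t\ \Rightarrow\ p_s(F)<p_t(F).$$

**Lemma 1.** *A good family on a set $B$ has an explicit good extension to $B\cup\{c\}$, for every $c\in N\setminus B$.*

*Proof.* Let $C\subseteq\mathcal V\times\mathbf{No}$ be the set of nonempty finite sums of pairs of three types:

1. $(f,0)$, with $f\succ0$;
2. $(F,p_a(F))$, with $F'\succ0$, $a\in B$ and $a<c$;
3. $(G,p_b(G))$, with $-G'\succ0$, $b\in B$ and $b>c$.

This set is closed under addition and multiplication by positive reals. Call a linear map $p$ from a subspace of $\mathcal V$ to $\mathbf{No}$ *admissible* if $p(f)>s$ whenever $(f,s)\in C$ and $p(f)$ is defined. We need an admissible extension of $q_c$ to $\mathcal V$.

First we show that $q_c$ is admissible. Let $(h,s)\in C$ with $h\in H$. Let $F$ and $G$ be the sums of the germs of types 2 and 3, so that $h\succeq F+G$. If type 2 occurs, its contribution to $s$ is at most $p_a(F)$, where $a$ is the largest index used. If type 3 occurs, its contribution is at most $p_b(G)$, where $b$ is the least index used. There are four cases.

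*Neither type occurs.* Then $h\succ0$ and $s=0<q_c(h)$.

*Both occur.* Then $s\le p_a(F)+p_b(G)$. This is strictly less than both $p_a(F+G)\le q_a(h)$ and $p_b(F+G)\le q_b(h)$. By (T2), $q_c(h)\ge\min(q_a(h),q_b(h))>s$.

*Type 2 occurs and type 3 does not.* If $h'\succ0$, then $s\le q_a(h)<q_c(h)$. Otherwise $h$ is eventually nonincreasing, so $F$ has a finite limit $r$, with $r-F\succ0$ and $h-r\succeq0$. Thus $s\le p_a(F)<r\le q_c(h)$.

*Type 3 occurs and type 2 does not.* If $-h'\succ0$, then $s\le q_b(h)<q_c(h)$. Otherwise $h$ is eventually nondecreasing. For large real $x_0$, the number $r=G(x_0)$ satisfies $r-G\succ0$ and $h-r\succeq0$. Thus $s\le p_b(G)<r\le q_c(h)$.

Now let $p$ be admissible on a subspace $V_0$, and let $f\notin V_0$. With $g$ ranging over $V_0$, define
$$p(f)=\bigl\{\,s-p(g):(g+f,s)\in C\ \bigm|\ p(g)-s:(g-f,s)\in C\,\bigr\}.$$
If $(g_1+f,s_1)$ and $(g_2-f,s_2)$ lie in $C$, then so does their sum, and hence $p(g_1)+p(g_2)>s_1+s_2$. So every left option is below every right option. By positive scaling, the linear extension to $V_0+\mathbb Rf$ is admissible.

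The space $\mathcal V$ is spanned by $H$ and the germs $f^{(k)},P^kf$ for $f\in\mathcal W$ and $k\geq0$. These germs form a well-ordered set. Adjoin them in order, taking unions at limits. ∎

### 3.3 Taylor patches

Let $\mathfrak G$ be a set-sized group of surreal monomials, and let $Z=\mathbb R((\mathfrak G))\subseteq\mathbf{No}$. Call $\varepsilon$ *negligible* if $|\varepsilon|$ is below every positive element of $Z$.

Every $\Psi\in Z[[X,Y]]$ can be evaluated at negligible $\varepsilon,\eta$ as a Hahn sum. To see this, apply Neumann's lemma [Ne] to the supports of $\varepsilon$ and $\eta$ modulo the convex hull of $\mathfrak G$. Evaluation is a $Z$-algebra homomorphism, and $\Psi(\varepsilon,\eta)-\Psi(0,0)$ is negligible. For each $\Phi\in Z[[X]]$ there is such a $\Psi$ with
$$\Phi(\eta)-\Phi(\varepsilon)=(\eta-\varepsilon)\bigl(\Phi'(\varepsilon)+(\eta-\varepsilon)\Psi(\varepsilon,\eta)\bigr).\tag{3.1}$$
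So on negligible arguments $\Phi$ has derivative $\Phi'$, and $\Phi$ is strictly increasing if $\Phi'(0)>0$.

By recursion on $<_s$, we designate some elements of $N$ as *centres*. A centre $c$ receives a map $p_c$, a number $\delta_c>0$, and the *patch*
$$U_c=\{c+\varepsilon:|\varepsilon|\le n\delta_c\text{ for some }n\in\mathbb N\}.$$
On this patch we put
$$p_{c+\varepsilon}(f)=\sum_kp_c(f^{(k)})\,\varepsilon^k/k!.\tag{3.2}$$
We maintain two conditions. Every element of $U_c$ has $c$ as an initial segment. The patches of the centres $a\le_sc$ are pairwise disjoint, and the family on their union is good.

If $c\in N$ lies in the patch of a centre $a<_sc$, do nothing. Otherwise declare $c$ a centre, and obtain $p_c$ from Lemma 1 with
$$B=\{a+n\delta_a:\ a<_sc\text{ a centre},\ n\in\mathbb Z\}.$$
Let $\mathfrak G$ be generated by the monomials occurring in elements of
$$L_c\cup R_c\cup B\cup(\mathbb T\circ c)\cup\{p_t(f):t\in B\cup\{c\},\ f\in\mathcal V\}.$$
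Put $\delta_c=1/\alpha$, where $\alpha$ is the least ordinal above $Z$.

For $t\in U_c$, the numbers $t-c$ and $p_t(f)-p_c(f)$ are negligible. Hence $c\le_st$ by (S1). Also, $t$ lies in the same cut of $B$ as $c$, and $p_t$ satisfies all the strict inequalities required of $p_c$. By (T3), $p_t$ extends $q_t$. By (3.1), $t\mapsto p_t(F)$ is strictly increasing on $U_c$ when $F'\succ0$. Finally, each earlier patch is the convex hull of its points in $B$, and lies on one side of $c$. The two conditions therefore persist.

Every $t\in N$ now lies in the patch of a centre $c\le_st$. This centre is unique, since any two initial segments of $t$ are comparable.

Let $u<v$ in $N$, and let $e\in[u,v]$ be their longest common initial segment. The centres of $u$ and $e$ are comparable, as are those of $e$ and $v$. For $F'\succ0$ we get
$$p_u(F)\le p_e(F)\le p_v(F),$$
with at least one strict inequality. Thus $(p_t)_{t\in N}$ is good.

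### 3.4 The operators

Let $f$ be smooth on a half-line, with germ in $\mathcal V$. Define
$$\widehat{\mathsf E}f(a)=p_a(f)\quad(a\in N),\qquad \widehat{\mathsf E}f(r+\varepsilon)=\sum_kf^{(k)}(r)\,\varepsilon^k/k!,$$
where $r$ is real and $\varepsilon$ is infinitesimal. This operator is linear and agrees with $\mathsf E$ on $\mathcal F_{\mathcal R}$. It commutes with differentiation by (3.1) and (3.2).

If $f\ge0$ on a closed real interval or half-line, then $\widehat{\mathsf E}f\ge0$ on the corresponding surreal interval. At infinite points this follows from goodness. At finite points, real Taylor's theorem shows that the first nonzero Taylor term, if there is one, is positive.

Next suppose $F'\ge0$ and $u<v$. We show that $\widehat{\mathsf E}F(u)\le\widehat{\mathsf E}F(v)$.

- If $u,v\in N$, this follows from goodness.
- If a real $r$ lies in $[u,v]$, apply the preceding paragraph to $\pm(F-F(r))$ on the two sides of $r$.
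- Otherwise $u=r+\varepsilon$ and $v=r+\eta$, with $r$ real and $\varepsilon,\eta$ infinitesimals of the same sign. If the Taylor series of $F$ at $r$ is constant, the two values are equal. If its first nonconstant term is $a_mX^m$, their difference is $a_m(\eta^m-\varepsilon^m)(1+o(1))$. This has the sign of $a_m\varepsilon^{m-1}$, which is positive because $F'\ge0$.

In [CE], $\mathsf A_{\mathbf{No}}=\mathsf E\mathsf A\mathsf E^{-1}$, where $\mathsf A$ is a linear right inverse of differentiation on $H$. Our well-ordered spanning set yields a basis of a complement of $H$ in $\mathcal V$. Extend $\mathsf A$ to $\mathcal V$ by using $P$ on this basis. For a function $f$, let $\mathsf Af$ be its primitive with the germ so prescribed. Define
$$\widehat{\mathsf A}\Bigl(\sum_i\lambda_i\widehat{\mathsf E}f_i\Bigr)=\sum_i\lambda_i\widehat{\mathsf E}\mathsf Af_i.$$
This is well defined, since evaluation at real points shows that $\mathbb R$-linearly independent functions have $\mathbf{No}$-linearly independent extensions.

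If $\lambda\widehat{\mathsf E}f\ge0$, then $\operatorname{sign}(\lambda)f\ge0$, so $\widehat{\mathsf A}(\lambda\widehat{\mathsf E}f)$ is nondecreasing by the monotonicity just proved. The normalizations are inherited from $\mathsf A_{\mathbf{No}}$. The remaining axioms hold because $\widehat{\mathsf E}$ is linear and commutes with differentiation. This proves Theorem A. ∎

## 4. Tools for Theorem B

### 4.1 Canonical witnesses

A *condition* is an expression "$(t_1,\dots,t_n)\in S$", where $S\subseteq\mathbb R^n$ is arbitrary and each $t_i$ is a variable or a surreal. The surreals serve here as labels. For example, "$y=f(a)$" means "$(a,y)\in\operatorname{graph}f$". A *fact* is a condition "$\bar a\in D$" with $D$ tame and $\bar a\in D^*$.

A *realization* of finitely many conditions is an assignment $\rho$ of real numbers to their labels and variables that makes them true. A set $\Gamma$ of conditions is *consistent* if each finite subset, together with any finitely many facts, has a realization. The empty set is consistent by elementarity. The union of a chain of consistent sets is consistent.

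We say that $\Gamma$ *forces* a statement if the statement holds under every realization of some finite set of facts and conditions from $\Gamma$. If $\Gamma\cup\{\gamma\}$ is inconsistent, then $\Gamma$ forces the negation of $\gamma$.

**Lemma 2.** *If $\Gamma$ is consistent and forces "$\bar a\in D$", with $D$ tame, then $\bar a\in D^*$.*

*Proof.* Otherwise "$\bar a\in\mathbb R^n\setminus D$" is a fact, which contradicts consistency. ∎

**Lemma 3.** *Let $\Gamma$ be consistent and let $y$ be a variable. There is an explicitly defined surreal $b$ such that substituting $b$ for $y$ preserves consistency.*

*Proof.* Let $K=\langle X\rangle$, where $X$ is the set of labels in $\Gamma$. Put
$$K^-=\{k\in K:\Gamma\cup\{y\ge k\}\text{ is consistent}\},\qquad K^+=K\setminus K^-.$$
True inequalities between surreals are facts, so $K^-<K^+$.

Suppose first that $\Gamma\cup\{y>k\}$ is inconsistent for some $k\in K^-$. Then $k=\max K^-$, and $\Gamma\cup\{y=k\}$ is consistent. Take $b=k$.

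Otherwise $\Gamma\cup\{k<y<k'\}$ is consistent for all $k\in K^-\cup\{-\infty\}$ and $k'\in K^+\cup\{+\infty\}$. Take
$$b=\{K^-\mid K^+\}.$$
Then $b\notin K$. Consider a finite $\Gamma_0\subseteq\Gamma$, with labels $\bar a$, and finitely many facts. Combine these facts into one fact "$(\bar a,b,\bar c)\in D$", with distinct labels. Let $D'$ be the projection of $D$ that forgets the $\bar c$-coordinates.

We have $b\in(D')^*_{\bar a}$. By o-minimality, this fibre contains an interval $(k,k')$ with $k,k'$ as above. That inclusion is itself a fact. Let $\rho$ realize it together with $\Gamma_0$ and "$k<y<k'$". Then $(\rho\bar a,\rho y)\in D'$, so $(\rho\bar a,\rho y,\bar s)\in D$ for some real tuple $\bar s$.

Keep the values of $\rho$ on $\bar a$ and on the other variables, and assign $b\mapsto\rho y$ and $\bar c\mapsto\bar s$. This realizes the substituted conditions and the given facts. ∎

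Suppose $\Sigma$ is a set of conditions in finitely many variables and $\Gamma\cup\Sigma$ is consistent. To *adjoin* $\Sigma$ to $\Gamma$ means to form this union and eliminate the variables in order by Lemma 3. The substituted surreals are the *witnesses*.

### 4.2 Two convexity lemmas

Write $\operatorname{cone}S$ for the finite nonnegative linear combinations of elements of $S$, over the ambient ordered field. In dimension $n$, at most $n$ elements are needed. This is Carathéodory's theorem, which holds over every ordered field.

**Lemma 4.** *If $u<v$ are real and $\mathbf f:[u,v]\to\mathbb R^n$ is continuous, then $\int_u^v\mathbf f\in\operatorname{cone}\mathbf f((u,v))$.*

*Proof.* The integral lies in the span of this cone. If it is outside the cone, some nonzero linear form $\lambda$ on that span is nonnegative on the cone and nonpositive on the integral. Continuity then gives $\lambda\circ\mathbf f=0$, so $\lambda=0$, a contradiction. ∎

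The next lemma lets quadrature pass through the limit levels of the surreal tree.

**Lemma 5.** *Let $Q$ be a nonempty linearly ordered set with no least element, and let $\mathbf F:Q\to\mathbf{No}^n$. There are $k\le n$ and $e_0>\dots>e_k$ in $Q$ with the following property. For every $t\in Q$, the sequence continues to $e_0>\dots>e_{n+1}$ in $Q$ with $e_{k+1}<t$ and*
$$\mathbf F(e_0)-\mathbf F(e_{n+1})\in\operatorname{cone}\{\mathbf F(e_j)-\mathbf F(e_{j+1}):0\le j\le n,\ j\ne k\}.\tag{4.1}$$

*Proof.* Suppose not, and pick $e_0$. Given $e_0,\dots,e_k$ with $k\le n$, pick $t$ for which no such continuation exists, and then pick $e_{k+1}<\min(t,e_k)$. The resulting finite sequence violates (4.1) for every $k$.

The $n+1$ vectors $u_j=\mathbf F(e_j)-\mathbf F(e_{j+1})$ satisfy a nontrivial relation $\sum_j s_ju_j=0$. Dividing by a coefficient of largest absolute value, we may assume that some $s_k=1$ and all $|s_j|\le1$. Then
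$$\sum_ju_j=\sum_{j\ne k}(1-s_j)u_j,$$
which gives (4.1), a contradiction. ∎

## 5. Proof of Theorem B

### 5.1 The recursion

We construct a consistent set $\Gamma_a$ without variables for each surreal $a$, so that $e\le_sa$ implies $\Gamma_e\subseteq\Gamma_a$.

Start from $\bigcup_{e<_sa}\Gamma_e$ and perform the four steps below. The tasks in each step are indexed by finite tuples of members of $\mathcal W$ and initial segments of $a$. They are therefore canonically well-ordered. Perform them in order, taking unions at limits.

**Step 1: values.** For each $f\in\mathcal W$ with $a\in I_f^*$, adjoin "$y=f(a)$". This is consistent because "$a\in I_f$" is a fact. Define $Ef(a)$ to be the witness.

**Step 2: moduli of continuity.** For each continuous $f\in\mathcal W$ and each $e<_sa$ in $I_f^*$, adjoin
$$\text{“}y>0,\text{ and }|f(x)-f(e)|\le\eta\text{ for all }x\in I_f\text{ with }|x-e|\le y\text{”},$$
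where $\eta$ is the label $1/\ell(a)$. This is a condition on $(e,\eta,y)$. It is consistent by continuity of $f$.

**Step 3: quadrature nodes.** Consider each tuple $\mathbf f=(f_1,\dots,f_n)$ of continuous members of $\mathcal W$, and each $e\in R_a$ with $[a,e]\subseteq\bigcap_i I_{f_i}^*$. Put
$$Q=\{t\in R_a:t\le e\},\qquad \mathbf F(t)=(EPf_1(t),\dots,EPf_n(t)).$$
The vector $\mathbf F(t)$ is already defined for $t\in Q\cup\{a\}$.

If $Q$ has a least element, call it $e_0$ and put $k=0$. Otherwise take the first tuple $(e_0,\dots,e_k)$ satisfying Lemma 5. Adjoin the following conditions in variables $x_1,\dots,x_n$ and vectors of variables $\mathbf y_1,\dots,\mathbf y_n$:
$$a<x_j<t,\qquad \mathbf y_j=\mathbf f(x_j)\qquad(1\le j\le n,\ t\in Q),$$
$$\mathbf F(e_0)-\mathbf F(a)\in\operatorname{cone}\bigl(\{\mathbf F(e_j)-\mathbf F(e_{j+1}):j<k\}\cup\{\mathbf y_1,\dots,\mathbf y_n\}\bigr).\tag{5.1}$$
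Here (5.1) is a semialgebraic condition on the coordinates of the vectors involved.

We check consistency. To any finite test we may add finitely many order facts, domain facts, and earlier conditions "$\mathbf F(t)=P\mathbf f(t)$". Under a realization $\rho$, the relevant differences of values of $\mathbf F$ then become real integrals of $\mathbf f$. If $Q$ has a least element, Lemma 4 on $[\rho a,\rho e_0]$ supplies the nodes.

Otherwise, use Lemma 5 to choose $e_{k+1},\dots,e_{n+1}$ below the finitely many $t\in Q$ in the test. Include (4.1) as a further fact. Under $\rho$, the vector
$$\mathbf F(e_0)-\mathbf F(a)=\bigl(\mathbf F(e_0)-\mathbf F(e_{n+1})\bigr)+\bigl(\mathbf F(e_{n+1})-\mathbf F(a)\bigr)$$
is a nonnegative combination of the differences with $j<k$ and of integrals over subintervals of $[\rho a,\rho e_{k+1}]$. By Lemma 4 and Carathéodory's theorem, the latter part is a nonnegative combination of $n$ values of $\mathbf f$ at points of $(\rho a,\rho e_{k+1})$. These points and values realize the new conditions.

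**Step 4: first hitting points.** For each continuous $f\in\mathcal W$ and each $e\in L_a$ with $[e,a]\subseteq I_f^*$, adjoin "$y=\max_{[e,a]}f$". This is consistent because the real maximum exists. Call the witness $M_e(a)$, suppressing $f$ from the notation, and put $M_e(e)=Ef(e)$. Set
$$L=\{t\in L_a:t\ge e\},\qquad R=\{t\in R_a\cap I_f^*:e<_st\}.$$
The function $M_e$ is already defined on $L\cup R$. By (S3), $L$ is cofinal in $L_a$, and $R$ is coinitial in $R_a$ if it is nonempty.

Consider the level $z=M_e(a)$. If $R\ne\varnothing$ and $M_e(L)<M_e(R)$, consider also the level
$$z=\{M_e(L)\mid M_e(R)\}.\tag{5.2}$$
For each of these levels, adjoin
$$\text{“}y\text{ is the least }x\ge e\text{ with }f(x)=z\text{”}.$$
In both cases it is forced that $f(e)\le z\le\max_{[e,t]}f$ for some $t\in R\cup\{a\}$. So the real intermediate value theorem gives consistency. Call the witness the *hitting point* of $z$.

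Also perform the mirror images of Steps 3 and 4, with left and right exchanged. This completes the definition of $\Gamma_a$.

We will use the following consequence of Lemma 2:
$$\text{if “}b=f(c)\text{” is forced by }\Gamma_a\text{ and }a\le_sc,\text{ then }Ef(c)=b.\tag{5.3}$$
Indeed, $\Gamma_c$ contains both $\Gamma_a$ and "$Ef(c)=f(c)$", so it forces $b=Ef(c)$.

### 5.2 Transfer and monotonicity

For $g=\phi(x,f_1,\dots,f_n)\in\mathcal A$, put
$$Eg(a)=\phi^*(a,Ef_1(a),\dots,Ef_n(a)).$$
This equation is a fact, so $\Gamma_a$ forces "$Eg(a)=g(a)$". Lemma 2 now shows that $Eg$ is independent of the representation of $g$, and it proves (1).

For (2), let $a<b$ in $J^*$. If one is an initial segment of the other, the larger of $\Gamma_a$ and $\Gamma_b$ forces the required inequality, so Lemma 2 applies. In general, pass through the longest common initial segment, using (S2).

### 5.3 Continuity

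Let $f\in\mathcal W$ be continuous, let $a\in I_f^*$, and let $\varepsilon>0$. Take an ordinal $\alpha>1/\varepsilon$. Let $d$ be $a$ followed by one plus and then $\alpha$ minuses. Then $a<d$, and by (S1) every $b\in(a,d)$ has $d$ as an initial segment.

Let $\delta$ be the witness from Step 2 at $d$, for $f$ and $e=a$. By Lemma 2, $\delta>0$. For $b\in(a,d)\cap I_f^*$ with $b-a\le\delta$, Lemma 2 applied to $\Gamma_b$ gives
$$|Ef(b)-Ef(a)|\le1/\ell(d)<\varepsilon.$$
The left side is symmetric.

### 5.4 Intermediate values

Let $v$ lie strictly between $Ef(a)$ and $Ef(b)$, and let $e$ be the longest common initial segment of $a$ and $b$. We may assume $Ef(e)\ne v$. Using (S2), symmetry, and $E(-f)=-Ef$, we reduce to the case
$$e<b,\qquad e<_sb,\qquad Ef(e)<v<Ef(b).$$
The function $M_e$ is nondecreasing on the convex class $\{t\in I_f^*:t\ge e,\ e\le_st\}$, by the argument for (2). Lemma 2 also gives $M_e(b)\ge Ef(b)>v$.

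Descend the tree from $e$, taking unions at limits, by the following rule at a node $d$:

- if $d<b$ and $M_e(d)=v$, stop;
- if $d<b$ and $M_e(d)<v$, append a plus;
- otherwise, append a minus.

At each node $d\ne e$ of this path, the sets $L,R$ of Step 4 satisfy
$$M_e(L)<v<M_e(R).\tag{5.4}$$

Suppose the path stops at $d$. Let $c$ be the hitting point of $M_e(d)=v$ adjoined at $d$. Lemma 2 and (5.4) give $L<c\le d$. Hence $d\le_sc$, and (5.3) gives $Ef(c)=v$. Since $e<c<b$, we are done.

Suppose the path never stops, and consider its nodes $d$ with $\ell(d)>\ell(b)$. We have $L_d<b$, and $d$ is not an initial segment of $b$. By (S1), some $t\in R_d$ satisfies $t\le b$. Since $b<R_e$, this $t$ belongs to $R$. Thus the level $z_d$ of (5.2) is defined. By Lemma 2, its hitting point $c_d$ satisfies $L<c_d<R$, so $d\le_sc_d$.

The convex classes defining $z_d$ decrease along the path, and all contain $v$. By (S4), the $z_d$ form a $\le_s$-increasing sequence of initial segments of $v$. They are therefore eventually constant. First hitting points of the same level are forced to be equal, so the $c_d$ are eventually constant too. A single surreal then has initial segments of unbounded ordinal length, which is impossible. This proves (3).

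### 5.5 Quadrature

Fix a tuple $\mathbf f$ of continuous members of $\mathcal W$, and let $\mathbf F$ be as in Step 3. Call an interval $[a,b]$ in their common surreal domain *represented* if
$$\mathbf F(b)-\mathbf F(a)\in\operatorname{cone}\{E\mathbf f(c):a<c<b\}.$$
Degenerate intervals are represented. So is the union of two adjacent represented intervals.

We show by induction on $\ell(a)$ that every such interval $[a,e]$ with $e\in R_a$ is represented. Use the notation of Step 3, and let $c_j$ be the witness for $x_j$. Lemma 2 gives $a<c_j<Q$, so $a\le_sc_j$ by (S1). By (5.3), the witness for $\mathbf y_j$ is $E\mathbf f(c_j)$. By Lemma 2, (5.1) holds in $\mathbf{No}$ with these values.

The intervals $[e_{j+1},e_j]$ for $j<k$, and the interval $[e_0,e]$, are represented by (S3) and the induction hypothesis. Substituting their representations in (5.1), and adding $\mathbf F(e)-\mathbf F(e_0)$, shows that $[a,e]$ is represented.

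The mirror argument treats $[e,a]$ for $e\in L_a$. By (S2), every interval is represented. Apply this to the tuple $(1,f_1,\dots,f_n)$ and use Carathéodory's theorem in $\mathbf{No}^{n+1}$. Since $EP1(t)=t$, the weights sum to $b-a$. This proves (4).

### 5.6 Derivatives

Let $f\in\mathcal W$ be $C^1$. By (1), $Ef-EP(f')$ is constant. By (4), for $a<b$ the quotient
$$\frac{Ef(b)-Ef(a)}{b-a}$$
is a convex combination of two values of $E(f')$ at points of $(a,b)$. Continuity of $E(f')$ gives $(Ef)'=E(f')$. Its intermediate value property gives a point of $(a,b)$ where it equals the quotient. This proves (5) and completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Fix an explicit smooth function $\beta:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $j=0,1$ and $x>0$, put
$$u_j(x)=\sum_{n\ge2,\ n\equiv j\ (2)}\beta(\sqrt x-n)\,e^{2\pi i4^nx},$$
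and put $u_j(x)=0$ for $x\le0$. These functions are smooth and bounded, and $|u_0|^2+|u_1|^2\ge1$ for $x\ge4$.

Let $\theta=e^{2\pi i/3}$. For dyadic $q$, the number $4^nq$ is an integer for all large $n$. Also $4^n\equiv1\pmod3$, and $\sqrt{x+s}-\sqrt x\to0$ for fixed $s$. Hence, as $x\to\infty$,
$$u_j(x+q)-u_j(x)\to0,\qquad u_j(x+\tfrac13)-\theta u_j(x)\to0.$$

Apply $E$ to real and imaginary parts. For real $r$, let $U(r)\in\mathbb C^2$ be the standard part of $(Eu_0(\omega+r),Eu_1(\omega+r))$. Transfer and translation invariance give
$$U(r)\ne0,\qquad U(r+q)=U(r)\quad(q\text{ dyadic}),\qquad U(r+\tfrac13)=\theta\,U(r).$$

Let $S$ be the set of $r$ for which the first nonzero coordinate of $U(r)$ has argument in $[0,2\pi/3)$. Then $S$, $S+\frac13$ and $S+\frac23$ partition $\mathbb R$, so $S$ is neither meagre nor comeagre. But $S$ is invariant under dyadic translations, so it would be one or the other if it had the Baire property.

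By Shelah [Sh], if ZF is consistent, then so is ZF+DC together with the statement that every set of reals has the Baire property. This gives the last assertion. ∎
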